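# A presentation, a subnormal series and finiteness properties for automorphism groups of graph products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a graph product over a finite graph. For arbitrary vertex groups, we give an explicit presentation of the group generated by the partial conjugations. Under a non-degeneracy assumption on the decomposition, this determines $\mathrm{Aut}(G)$ as an iterated semidirect product whenever there are no folds (non-adjacent transvections). With or without folds, we construct a subnormal series with explicit quotients. We deduce that, if the vertex groups are of type $F_n$ with finitely generated centres, then $\mathrm{Aut}(G)$ is of type $F_n$ if and only if every $\mathrm{Out}(G_v)$ is.

## 1. Introduction

Let $\Gamma$ be a finite simple graph with vertex set $V$, and let $G$ be the graph product of non-trivial groups $(G_v)_{v\in V}$.

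### Known results

Genevois and Martin [GM18] proved that, if $\Gamma$ is a cycle of length at least $5$, then
$$\mathrm{Aut}(G)\cong G\rtimes\Big(\prod_v \mathrm{Aut}(G_v)\rtimes \mathrm{Sym}\Big).\tag{1}$$
In [GM19] they extended (1) to atomic graphs and found generators for the group of conjugating automorphisms over any finite graph. Further rigidity theorems are due to Genevois [Gen] and Escalier–Horbez [EH24]. Recently, Escalier and Horbez [EH26, Theorem 1.5] found *generators* for the full automorphism group, under maximality assumptions on the decomposition. Paolini and Rabideau [PR] treat conjugating automorphisms over infinite graphs.

To my knowledge, *relations* and higher finiteness properties were known only for special families.

- Presentations are known for free products [FR, Gi], right-angled Coxeter groups [Mü] and right-angled Artin groups [Da, To, KP]. For abelian vertex groups there are splitting results [GPR], and a presentation of the partial conjugation group over graphs with no separating intersection of links [CRSV].
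- Finiteness properties are known for free products [MM, GL]. For right-angled Artin groups, Day and Wade [DW] deduced them from a subnormal series.
- The Tits alternative for $\mathrm{Out}(G)$ is known for right-angled Artin groups and suitable free products [Ho], and for finitely generated abelian vertex groups [SS].

### Definitions

We identify $P\subseteq V$ with the subgraph it induces. Let $G_P$ be the corresponding subgroup and $r_P\colon G\to G_P$ the canonical retraction. Conjugates of the groups $G_P$ are *parabolic*. Let $\mathrm{lk}(P)$ be the set of vertices adjacent to all of $P$, and put $\mathrm{st}(v)=\{v\}\cup\mathrm{lk}(v)$. Write $\mathrm{ad}(g)(x)=gxg^{-1}$.

**We assume throughout that distinct vertices have distinct stars.** This loses nothing, since vertices with the same star can be merged into one vertex carrying the direct product.

There are four kinds of *elementary* automorphisms. Each fixes pointwise the vertex groups on which it is not specified.

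- A *factor automorphism* is an automorphism of one $G_v$.
- A *partial conjugation* $\pi_K^a$ sends $g\mapsto a^{-1}ga$ on $G_K$. Here $a\in G_y$, and $K$ is a union of components of $V\setminus\mathrm{st}(y)$.
- A *twist* sends $g\mapsto gf(g)$ on $G_v$. Here $\mathrm{st}(v)\subsetneq\mathrm{st}(w)$ and $f\in\mathrm{Hom}(G_v,Z(G_w))$.
- A *fold* sends $t\mapsto ta$. Here $G_v=\langle t\rangle\cong\mathbb Z$, $w\ne v$, $\mathrm{lk}(v)\subseteq\mathrm{lk}(w)$ and $1\neq a\in G_w$.

Put
$$D(v)=\begin{cases}\{w:\mathrm{lk}(v)\subseteq \mathrm{st}(w)\}&\text{if }G_v\cong\mathbb Z,\\ \{w:\mathrm{st}(v)\subseteq \mathrm{st}(w)\}&\text{otherwise.}\end{cases}$$
Let $\mathrm{Aut}^0(G)$ be the group of automorphisms preserving the conjugacy class of every $G_{D(v)}$.

Let $\mathrm{Sym}$ be the group of automorphisms of $\Gamma$ that preserve the isomorphism types of the vertex groups. We embed it in $\mathrm{Aut}(G)$ by identifying isomorphic vertex groups with a common model.

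A *module* is a set $M\subseteq V$ such that each vertex outside $M$ is adjacent to all of $M$ or to none of it. Call $\Gamma$ *tight* if it is not a join and has no connected module $M$ with $1<|M|<|V|$. A group is *graphically irreducible* if it is not a graph product of non-trivial groups over a finite non-complete graph.

We call the decomposition of $G$ **admissible** if one of the following holds.

- **(a)** All vertex groups are graphically irreducible.
- **(b)** $\Gamma$ is tight and all vertex groups are freely indecomposable ($\mathbb Z$ is allowed).
- **(c)** $\Gamma$ is tight and $\mathrm{lk}(v)\not\subseteq\mathrm{lk}(w)$ for all $v\ne w$.

Case (a) puts no further condition on the graph. Case (c) puts no condition on the groups, and it includes all cycles of length at least $5$.

### New results

Let $\mathrm{PC}(G)$ be the group generated by the partial conjugations. For $y\in V$, let $M_y$ be the group of functions $m\colon V\to G_y$ that are trivial on $\mathrm{st}(y)$ and constant on each component of $V\setminus\mathrm{st}(y)$. Thus $M_y$ is a finite direct power of $G_y$. It maps homomorphically to $\mathrm{PC}(G)$, with $m$ acting on $G_x$ by $g\mapsto m(x)^{-1}g\,m(x)$.

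**Theorem 1 (presentation).**

(i) *For any $\Gamma$ and any vertex groups, $\mathrm{PC}(G)$ is the quotient of the free product of the $M_y$ by the relations $[m,m']=1$, where $m\in M_y$, $m'\in M_z$, $y\neq z$, and either*

- **(R1)** *$y$ and $z$ are adjacent; or*
- **(R2)** *$y$ and $z$ are not adjacent, $m'(y)=1$, and $m(x)=m(z)$ whenever $m'(x)\ne1$.*

(ii) *If the decomposition is admissible and there are no folds, then*
$$\mathrm{Aut}(G)=\mathrm{PC}(G)\rtimes(L\rtimes\mathrm{Sym}).$$
*Here $L$ is the group of all triangular maps*
$$g\mapsto \prod_{w\in D(v)}f_{vw}(g)\qquad(g\in G_v),$$
*with $f_{vv}\in\mathrm{Aut}(G_v)$ and $f_{vw}\in\mathrm{Hom}(G_v,Z(G_w))$ for $w\ne v$. The action of $L$ on $\mathrm{PC}(G)$ is given by (4) below, and $\mathrm{Sym}$ acts by relabelling.*

For a cycle of length at least $5$ we have $M_y=G_y$, the relations (R2) are trivial, and $L=\prod\mathrm{Aut}(G_v)$. This recovers (1).

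Let $H=H_1*\dots*H_r*F$ with $F$ free of finite rank. The *Fouxe-Rabinovitch group* of this decomposition is the subgroup of $\mathrm{Out}(H)$ represented by the automorphisms that restrict to a conjugation on each $H_i$.

**Theorem 2 (structure).** *For any $\Gamma$ and any vertex groups, there is an exact sequence*
$$1\to\mathcal N\to\mathrm{Aut}^0(G)\to\prod_{G_v\not\cong\mathbb Z}\mathrm{Out}(G_v)\to1.$$
*There is a finite subnormal series from $\mathrm{Inn}(G)$ to $\mathcal N$ in which every quotient is one of the following:*

1. *$Z(G_v)$, or $\mathrm{Hom}(G_v,Z(G_w))$;*
2. *$\mathrm{Inn}(G_B)$ for some $B\subseteq V$;*
3. *the Fouxe-Rabinovitch group of a decomposition $G_\Lambda=G_{B_1}*\dots*G_{B_r}*F$, with $\Lambda,B_i\subseteq V$.*

**Theorem 3 (finiteness properties and the Tits alternative).** *Suppose the decomposition is admissible.*

(i) *Let $1\le n\le\infty$. Suppose that each $G_v$ is of type $F_n$ and has finitely generated centre. Then*
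$$\mathrm{Aut}(G)\text{ is }F_n\iff\mathrm{Out}(G)\text{ is }F_n\iff\text{every }\mathrm{Out}(G_v)\text{ is }F_n.$$
*For $n=2$ this characterises finite presentability.*

(ii) *If the $G_v$ are countable, and all $G_v$ and $\mathrm{Out}(G_v)$ satisfy the Tits alternative, then so do $\mathrm{Aut}(G)$ and $\mathrm{Out}(G)$.*

Here the Tits alternative means that every subgroup is virtually solvable or contains a non-abelian free group.

**Corollary 4.** *If $G$ is a graph product of virtually polycyclic groups over any finite graph, then $\mathrm{Aut}(G)$ and $\mathrm{Out}(G)$ are of type $F_\infty$.*

The passage from $\mathrm{Aut}^0(G)$ to $\mathrm{Aut}(G)$ uses the following statement.

**Proposition 5.** *If the decomposition is admissible, then $\mathrm{Aut}^0(G)$ has finite index in $\mathrm{Aut}(G)$. If moreover there are no folds, then $\mathrm{Aut}(G)=\mathrm{Aut}^0(G)\rtimes\mathrm{Sym}$.*

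Proposition 5 and the generating set obtained along the way overlap with [EH26], and I do not claim them as new. I have seen only part of that preprint, and no proof below relies on it. When folds exist, Theorem 3 gives finite presentability, but I do not give an explicit list of relations.

Several ideas come from earlier work. Restricting to invariant subgraphs is the strategy of [CCV, DW], and Lemma 3.1 is modelled on [HK]. The use of maximal product subgroups comes from [GM18, Gen]. The complexity in Section 7 adapts the one used in [GM19] to find generators.

## 2. Standard facts

**(G1)** The normaliser of $G_P$ is $G_P\times G_{\mathrm{lk}(P)}$ [AM, Proposition 3.13]. Hence its centraliser is $Z(G_P)\times G_{\mathrm{lk}(P)}$. Also, $Z(G_P)$ is the product of the $Z(G_w)$ over the vertices $w\in P$ adjacent to all other vertices of $P$.

**(G2)** The intersection of a conjugate of $G_P$ with a conjugate of $G_Q$ is conjugate to $G_R$ for some $R\subseteq P\cap Q$ [AM, Proposition 3.4].

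**(G3)** If $gG_Qg^{-1}\le G_P$, then $Q\subseteq P$, the maps $\mathrm{ad}(g)$ and $\mathrm{ad}(r_P(g))$ agree on $G_Q$, and $g\in G_PG_{\mathrm{lk}(Q)}$. To see this, apply $r_P$ and use (G1).

**(G4)** A subgroup that is a direct product of two non-trivial groups is conjugate into a vertex group or into $G_J$ for some join $J$ ([MO, Corollary 6.15]; see [GM18, Corollary 1.3]). In particular, if $|P|\ge2$ and $P$ is not a join, then $G_P$ is directly indecomposable. It is centreless by (G1).

**(G5)** Write $H=H_1*\dots*H_r*\langle t_1\rangle*\dots*\langle t_k\rangle$, with the $t_i$ of infinite order. Its Fouxe-Rabinovitch group is generated by the following maps [FR, Gi, MM]:

- the inversions $t_i\mapsto t_i^{-1}$;
- the maps $t_i\mapsto t_ia$, with $a$ in another factor;
- the conjugations of one $H_j$ by an element of another factor.

**Lemma 2.1.** *If $w\in D(v)$, then $D(w)\subseteq D(v)$. All elementary automorphisms lie in $\mathrm{Aut}^0(G)$.*

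*Proof.* Let $u\in D(w)$, where we may assume $w\neq v$. If $w$ is adjacent to $v$, then $\mathrm{st}(v)\subseteq\mathrm{st}(w)$ and $v\in\mathrm{lk}(w)\subseteq\mathrm{st}(u)$. So $u\in\mathrm{st}(w)$, which gives $\mathrm{st}(v)\subseteq\mathrm{st}(w)\subseteq\mathrm{st}(u)$. Otherwise $G_v\cong\mathbb Z$ and $\mathrm{lk}(v)\subseteq\mathrm{lk}(w)\subseteq\mathrm{st}(u)$. In both cases $u\in D(v)$.

It follows that factor automorphisms, twists and folds preserve each $G_{D(v)}$. So does $\pi_K^a$ if $a\in G_y$ with $y\in D(v)$.

Suppose $y\notin D(v)$. Either $D(v)$ is a clique, or $G_v\cong\mathbb Z$ and there is $x\in\mathrm{lk}(v)\setminus\mathrm{st}(y)$, in which case $D(v)\subseteq\mathrm{st}(x)$. Either way, $D(v)$ meets at most one component of $V\setminus\mathrm{st}(y)$. So $\pi_K^a$ acts on $G_{D(v)}$ trivially or as $\mathrm{ad}(a^{-1})$. ∎

## 3. Invariant sets

Let $\mathcal P,\mathcal H$ be families of subsets of $V$. Let $A=\mathrm{Aut}(G;\mathcal P,\mathcal H)$ consist of the automorphisms that preserve the conjugacy class of $G_P$ for each $P\in\mathcal P$, and agree on $G_H$ with an inner automorphism of $G$ for each $H\in\mathcal H$. To *normalise* an automorphism means to compose it with an inner one.

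Call $P\subseteq V$ *invariant* if $A$ preserves the conjugacy class of $G_P$. Call it *fixed* if every element of $A$ can be normalised to be the identity on $G_P$. Subsets of fixed sets are fixed, hence invariant.

For invariant $P$, (G1) gives a restriction homomorphism $\rho_P\colon A\to\mathrm{Out}(G_P)$. Its kernel is $\mathrm{Aut}(G;\mathcal P,\mathcal H\cup\{P\})$. By (G3), if $\varphi\in A$ preserves $G_P$, then the conjugating elements for invariant or fixed subsets of $P$ can be chosen in $G_P$.

**Lemma 3.1.** *Let $P,Q$ be invariant. Then $P\cap Q$ and $P\cup\mathrm{lk}(P)$ are invariant. If some $x\in P\cap Q$ has $\mathrm{lk}(x)\subseteq P\cup Q$, then $P\cup Q$ is invariant.*

*Proof.* Put $R=P\cap Q$ and let $\varphi\in A$. By (G2), $\varphi(G_R)$ is conjugate to $G_{R'}$ with $R'\subseteq R$. The same fact for $\varphi^{-1}$ shows that $G_R$ is conjugate into $G_{R'}$, so $R'=R$. The set $P\cup\mathrm{lk}(P)$ is invariant by (G1).

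For the last assertion, normalise so that $\varphi(G_R)=G_R$. Then $\varphi(G_P)=gG_Pg^{-1}$ contains $G_R$, so $g\in G_{\mathrm{lk}(R)}G_P\subseteq G_{P\cup Q}$ by (G3). The same holds for $Q$, and for $\varphi^{-1}$. Hence $\varphi$ preserves $G_{P\cup Q}$. ∎

Let $U(v)$ be the smallest invariant set containing $v$. Call $A$ **triangular** if $U(v)\subseteq D(v)$ for all $v$. The group $\mathrm{Aut}^0(G)$ is triangular, and the kernel of any $\rho_P$ on a triangular group is triangular.

Assume that $A$ is triangular until the end of Section 4. Each vertex of $\mathrm{lk}(v)\setminus U(v)$ is then adjacent to all of $U(v)$. Therefore
$$S(v):=U(v)\cup\mathrm{lk}(v)=U(v)\cup\mathrm{lk}(U(v))$$
is invariant. If $\{v\}$ is fixed, then $S(v)=\mathrm{st}(v)$.

**Lemma 3.2.** *Let $y\in V$ and let $B$ be a non-empty invariant set disjoint from $\mathrm{st}(y)$. Let $\hat B$ be maximal among the invariant sets that contain $B$ and omit $y$. Put $K=\hat B\setminus\mathrm{lk}(y)$.*

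1. *For $k\in K$ we have $\mathrm{lk}(k)\subseteq\hat B$. So $K$ is a union of components of $V\setminus\mathrm{st}(y)$.*
2. *Every invariant set that omits $y$ and meets $K$ lies in $\hat B$.*
3. *Let $a\in G_y$. If $a\in Z(G_y)$, or if no pair $\{y,h\}$ with $h\in K$ is fixed, then $\pi_K^a\in A$.*

*Proof.* For $k\in K$ we have $U(k)\subseteq\hat B$, so $S(k)$ omits $y$. By Lemma 3.1, $\hat B\cup S(k)$ is invariant, and maximality gives (1). Lemma 3.1 and maximality then give (2).

For (3), let $Q$ be invariant. If $y\in Q$, then $\pi_K^a$ preserves $G_Q$. If $y\notin Q$, then by (2) it acts on $G_Q$ trivially or as $\mathrm{ad}(a^{-1})$.

It remains to check that $\pi_K^a$ is a conjugation on $G_H$ when $H$ is fixed and contains $y$. This is clear if $H$ misses $K$. Otherwise $a$ is central in $G_y$ by hypothesis, and $H\setminus\{y\}\subseteq\hat B$ by (2). So $\pi_K^a=\mathrm{ad}(a^{-1})$ on $G_H$. ∎

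## 4. Proof of Theorem 2

Suppose $A\ne\mathrm{Inn}(G)$, so that $V$ is not fixed. Choose $\Delta$ minimal among the invariant sets that are not fixed. Thus **every proper invariant subset of $\Delta$ is fixed**. We compute $\rho_\Delta(A)$, and show that it is generated by images of elementary automorphisms lying in $A$.

Put $W=\{v\in\Delta:U(v)=\Delta\}$. For $x\in\Delta$, the set $\{x\}$ is fixed if and only if $x\notin W$.

### 4.1. The case $W\neq\emptyset$

Choose $v\in W$, and put $C=\Delta\cap\mathrm{lk}(v)$ and $\Lambda=\Delta\setminus C$. Since $\Delta\subseteq D(v)$, we have $\mathrm{st}(v)\subsetneq\mathrm{st}(c)$ for $c\in C$, and $\mathrm{lk}(v)\subseteq\mathrm{lk}(w)$ for $w\in\Lambda$. So $C$ is a clique and $G_\Delta=G_\Lambda\times G_C$.

For $u\in W$ we also have $v\in D(u)$. Since stars are distinct, this forces $u\in\Lambda$ and $\mathrm{lk}(u)=\mathrm{lk}(v)$. In particular, the vertices of $W$ are isolated in $\Lambda$.

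An invariant set meeting $W$ contains $\Delta$, and no fixed set meets $W$. Consequently:

> $(*)$ Every factor automorphism, twist or fold that changes only $G_u$, with $u\in W$, and maps it into $G_\Delta$, belongs to $A$.

Normalise $\varphi\in A$ to preserve $G_\Delta$. It acts on each $G_c$, $c\in C$, by an inner automorphism, so we may also assume that it is the identity on $G_C$. Then $\varphi(g)=\bar\varphi(g)f(g)$ for $g\in G_\Lambda$, where $\bar\varphi\in\mathrm{Aut}(G_\Lambda)$ and $f\in\mathrm{Hom}(G_\Lambda,Z(G_C))$. For $x\in\Lambda\setminus W$ the set $\{x\}$ is fixed, so $f(G_x)=1$.

By $(*)$, every $f$ with this property is realised by a product of twists in $A$. So the homomorphism $\rho_\Delta(A)\to\mathrm{Out}(G_\Lambda)$ has kernel
$$\prod_{u\in W,\ c\in C}\mathrm{Hom}(G_u,Z(G_c)).\tag{2}$$

If $\Lambda=\{v\}$, the image is all of $\mathrm{Out}(G_v)$, by $(*)$.

Suppose $\Lambda\ne\{v\}$. For $u\in W$, the set $D(u)\supseteq\Lambda$ is not a clique, so $G_u\cong\mathbb Z$. If two fixed subsets of $\Lambda$ meet, Lemma 3.2 with $y=v$ puts them in a common invariant set omitting $v$. Its intersection with $\Delta$ is fixed, so their union is fixed. Also, for $x\in\Lambda\setminus W$, the invariant set $\mathrm{st}(x)\cap\Delta$ omits $v$ and is therefore fixed. We are thus in the following situation, treated in §4.3.

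> **Free configuration.** The maximal non-empty fixed subsets $B_1,\dots,B_r$ of $\Lambda$ partition $\Lambda\setminus W$, and $G_\Lambda=G_{B_1}*\dots*G_{B_r}*G_W$, with $G_W$ free of rank $|W|$.

### 4.2. The case $W=\emptyset$

Put $\Lambda=\Delta$ and $C=\emptyset$. Every singleton in $\Delta$ is fixed.

First, $\Delta$ is not a join. Indeed, suppose it is the join of $\Delta_1$ and $\Delta_2$. An element of $A$ preserving $G_\Delta$ preserves both normal subgroups $G_{\Delta_i}$. So both $\Delta_i$ are invariant, hence fixed. Then $\Delta$ is fixed, a contradiction.

It follows that $\mathrm{st}(x)\cap\Delta$ is fixed for every $x\in\Delta$.

**Claim.** *Every maximal fixed subset $P$ of $\Delta$ is a union of components of $\Delta$.*

*Proof.* Suppose $x\in P$ is adjacent to $y\in\Delta\setminus P$. By Lemma 3.1, $P\cup(\mathrm{st}(x)\cap\Delta)$ is invariant. It is not fixed, so it equals $\Delta$.

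Normalise $\varphi\in A$ to preserve $G_\Delta$ and be the identity on $G_P$. On $G_{\mathrm{st}(x)\cap\Delta}$ it equals $\mathrm{ad}(g)$ for some $g\in G_\Delta$ centralising $G_x$. So $\varphi$ preserves $G_{\mathrm{lk}(x)\cap\Delta}$, and hence $G_{\Delta\setminus\{x\}}$. Thus $\Delta\setminus\{x\}$ is invariant, and so it is a maximal fixed subset. Repeating the argument with this set and its vertex $y$ shows that $\Delta\setminus\{y\}$ is fixed too.

Let $R=\Delta\setminus\{x,y\}$. Since $\Delta$ is not a join, neither $x$ nor $y$ lies in $\mathrm{lk}(R)$. So the centraliser of $G_R$ in $G_\Delta$ is $Z(G_R)$. We can therefore normalise any $\varphi\in A$ to be the identity on $G_{\Delta\setminus\{x\}}$ and $\mathrm{ad}(z)$ on $G_{\Delta\setminus\{y\}}$, where $z=\prod z_w\in Z(G_R)$ and $z_w\in Z(G_w)$.

The set $\{x,y\}\subseteq\mathrm{st}(x)\cap\Delta$ is fixed. Comparing conjugating elements gives $z\in G_{\mathrm{st}(y)}G_{\mathrm{st}(x)}$. Hence $z_w=1$ if $w$ is adjacent to neither $x$ nor $y$.

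Let $z'$ be the product of the $z_w$ with $w$ not adjacent to $x$. Then $z'$ centralises $G_R$ and $G_y$, and $\mathrm{ad}(z')=\mathrm{ad}(z)$ on $G_x$. So $\varphi=\mathrm{ad}(z')$ on $G_\Delta$. This makes $\Delta$ fixed, a contradiction. ∎

If the maximal fixed subsets of $\Delta$ are pairwise disjoint, we are in the free configuration.

Otherwise, let $P\ne Q$ be two of them with $R=P\cap Q\ne\emptyset$, and take $x\in R$. By Lemma 3.1, the set $(P\cup\mathrm{st}(x)\cup Q)\cap\Delta=P\cup Q$ is invariant, so it equals $\Delta$. Thus
$$G_\Delta=G_{P\setminus R}*G_R*G_{Q\setminus R}.$$
Every element of $\rho_\Delta(A)$ is represented by a map $\tau_z$ that is the identity on $G_P$ and $\mathrm{ad}(z)$ on $G_Q$, with $z\in Z(G_R)$. The homomorphism $z\mapsto[\tau_z]$ is injective, because $G_P$ and $G_Q$ have trivial centralisers in $G_\Delta$.

Let $Y$ be the set of $y\in R$ such that $r_y(z)\ne1$ for some $z$ that occurs. Fix such $y$ and $z$, and note that $R\subseteq\mathrm{st}(y)$. Apply Lemma 3.2 to $y$ and $B=Q\setminus R$. The set $\hat B\cap\Delta$ is fixed. If it contained some $p\in P\setminus R$, then for $q\in B$ we would have $z\in G_{\mathrm{st}(p)}G_{\mathrm{st}(q)}$, and so $r_y(z)=1$. Hence $K\cap\Delta=Q\setminus R$.

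For every $a\in Z(G_y)$, the automorphism $\pi_K^a$ therefore lies in $A$ and restricts to $\tau_{a^{-1}}$. We conclude that
$$\rho_\Delta(A)\cong\prod_{y\in Y}Z(G_y).$$

### 4.3. The free configuration

The image $\bar A$ of $A$ in $\mathrm{Out}(G_\Lambda)$ lies in the Fouxe-Rabinovitch group $\Phi$ of the given decomposition. We try to lift the generators in (G5). Those of the first two kinds lift by $(*)$.

It remains to lift the conjugation of $G_{B_j}$ by $a\in G_y$, where $y\in\Lambda\setminus B_j$. Apply Lemma 3.2 to $y$ and $B=B_j$. The set $\hat B\cap\Delta$ is fixed, so $\hat B\cap\Lambda=B_j$ by maximality of $B_j$. Thus $\pi_K^a$ induces the required generator. It lies in $A$ unless $\{y,h\}$ is fixed for some $h\in K$. In that event, call $y$ *exceptional*.

If no vertex is exceptional, then $\bar A=\Phi$.

Suppose $y$ is exceptional. Since $\mathrm{lk}(h)\subseteq\hat B$, Lemma 3.1 shows that $\hat B\cup\{y\}$ is invariant. Its intersection with $\Delta$ contains the non-fixed set $B_j\cup\{y\}$, so it is all of $\Delta$. Hence $\Lambda=B_j\cup\{y\}$. As $\{y\}$ is fixed, we get $W=\emptyset$, $r=2$, $G_\Delta=G_y*G_{B_j}$, and
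$$\Phi=\mathrm{Inn}(G_y)\times\mathrm{Inn}(G_{B_j}).$$

We claim that $\bar A$ projects trivially to $\mathrm{Inn}(G_y)$. Normalise $\varphi\in A$ to be the identity on $G_{\{y,h\}}$. Then $\varphi(G_{\hat B})$ is a conjugate of $G_{\hat B}$ containing $G_h$. By (G3) and $\mathrm{lk}(h)\subseteq\hat B$, it equals $G_{\hat B}$. So $\varphi=\mathrm{ad}(q)$ on $G_{B_j}$ for some $q\in G_{\hat B}$.

Choose $c\in G$ such that $\mathrm{ad}(c)\varphi$ is $\mathrm{ad}(a)$ on $G_y$ and $\mathrm{ad}(b)$ on $G_{B_j}$, with $a\in G_y$ and $b\in G_{B_j}$. Since $b^{-1}cq$ centralises $G_{B_j}$, we have $r_y(c)=1$. Since $a^{-1}c$ centralises $G_y$, it follows that $a\in Z(G_y)$. This proves the claim.

So when $W=\emptyset$ and $r=2$, there are two possibilities for each factor $\mathrm{Inn}(G_{B_i})$ of $\Phi$. Either $B_i$ has no exceptional vertex and all generators of that factor lift, or $\bar A$ projects trivially to it. Hence $\bar A$ is the product of the factors of the first kind.

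### 4.4. Conclusion

Replace $A$ by $\ker\rho_\Delta$ and repeat. The number of fixed sets increases at each step, so we reach $\mathrm{Inn}(G)$ after finitely many steps. Together with Lemma 2.1, this proves the following.

**Proposition 4.1.** *A triangular group is generated by $\mathrm{Inn}(G)$ and the elementary automorphisms it contains. In particular, it lies in $\mathrm{Aut}^0(G)$.*

Now let $G_v\not\cong\mathbb Z$. Then $D(v)$ is a clique, and $D(v)\setminus\{v\}$ is the union of the sets $D(w)$ over its vertices $w$. So an element $\varphi\in\mathrm{Aut}^0(G)$, normalised to preserve $G_{D(v)}$, acts on $G_{D(v)}/G_{D(v)\setminus\{v\}}=G_v$. This defines a homomorphism
$$\theta_v\colon\mathrm{Aut}^0(G)\to\mathrm{Out}(G_v),\qquad\theta_v(\varphi)=[r_v\circ\varphi|_{G_v}].$$
Factor automorphisms show that $\prod\theta_v$ is onto. Its kernel $\mathcal N$ contains all inner automorphisms, partial conjugations, twists and folds, and the inversions of infinite cyclic vertex groups.

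Run the procedure above starting from $\mathrm{Aut}^0(G)$, and intersect each term with $\mathcal N$. At a step of §4.1 with $\Lambda=\{v\}$ and $G_v\not\cong\mathbb Z$, the map to $\mathrm{Out}(G_v)$ is $\theta_v$. So $\rho_\Delta(A\cap\mathcal N)$ is the group (2). At every other step, the lifted generators lie in $\mathcal N$, so $\rho_\Delta(A\cap\mathcal N)=\rho_\Delta(A)$.

Each of these groups is an iterated extension of the groups listed in Theorem 2, where $\mathrm{Out}(\mathbb Z)$ counts as a Fouxe-Rabinovitch group. ∎

## 5. Proof of Proposition 5

**Lemma 5.1.** *Suppose $H\times H'=A_1\times\dots\times A_k$, where $H$ is non-trivial, centreless and directly indecomposable. Then for some $i$,*
$$H'=(A_i\cap H')\times\prod_{j\ne i}A_j\quad\text{and}\quad A_i\cong H\times(A_i\cap H').$$

*Proof.* The projections of the $A_j$ to $H$ commute pairwise and generate $H$. As $H$ is centreless, their product is direct. So all of them but one, say the $i$-th, are trivial. This gives the first equality. Dividing by $\prod_{j\ne i}A_j$ gives the second. ∎

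Call $P\subseteq V$ *good* if $\varphi(G_P)$ is parabolic for every $\varphi\in\mathrm{Aut}(G)$. By (G1) and (G2), good sets are closed under intersection and under $P\mapsto P\cup\mathrm{lk}(P)$.

If $P$ is good and $u\notin P$, then $P\cap\mathrm{lk}(u)$ is good. Indeed, $G_P\cap aG_Pa^{-1}=G_{P\cap\mathrm{lk}(u)}$ for $1\ne a\in G_u$, by normal forms. Let $E(x)$ be the smallest good set containing $x$. We obtain:

> $(\dagger)$ If $u\notin E(x)$ is adjacent to $x$, then $E(x)\subseteq\mathrm{lk}(u)$.

**Lemma 5.2.** *If the decomposition is admissible, then $E(v)\subseteq D(v)$ for all $v$.*

*Proof.* We use induction on $|E(v)|$. Put $\Sigma=E(v)$ and $W=\{x\in\Sigma:E(x)=\Sigma\}$. Let $C$ be the set of vertices of $\Sigma\setminus W$ with a neighbour in $W$, and put $\Lambda=\Sigma\setminus C$. Then $W$ is a union of components of $\Lambda$.

By $(\dagger)$, a vertex outside $\Sigma$ with a neighbour in $W$ is adjacent to all of $\Sigma$.

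Let $c\in C$ be adjacent to $x\in W$. The set $E(c)$ misses $W$, so $E(c)\subseteq\mathrm{lk}(x)$ by $(\dagger)$. Hence $E(c)\subseteq C$. The good set $E(c)\cup\mathrm{lk}(E(c))$ contains $x$, so it contains $\Sigma$. Thus $G_{E(c)}$ is normal in $G_\Sigma$. It follows that $G_\Sigma=G_\Lambda\times G_C$ and that $W$ is a module.

Normalise $\varphi\in\mathrm{Aut}(G)$ so that $\varphi(G_\Sigma)=G_{\Sigma'}$. For $c\in C$, the group $\varphi(G_{E(c)})$ is parabolic and normal in $G_{\Sigma'}$, so it has the form $G_P$. Hence $\varphi(G_C)=G_{C'}$ and $G_{\Sigma'}=G_{\Lambda'}\times G_{C'}$ for some $C',\Lambda'$. So $\varphi$ induces an isomorphism $\bar\varphi\colon G_\Lambda\to G_{\Lambda'}$. Minimality of $\Sigma$ gives:

> $(\ddagger)$ If $\Theta\subseteq\Lambda$ meets $W$ and $\bar\varphi(G_\Theta)$ is parabolic for all $\varphi$, then $\Theta=\Lambda$.

Indeed, $\Theta\cup C$ is then good.

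*Step 1: either $\Lambda$ is connected, or $v$ is isolated in $\Lambda$ and $G_v\cong\mathbb Z$.*

Let $\Theta\subseteq W$ be the component of $\Lambda$ containing $v$. It is a connected module.

In cases (a) and (b), $G_P$ is freely indecomposable for every connected $P$. If $G_\Theta\cong\mathbb Z$, then $\Theta=\{v\}$. Otherwise, by Kurosh's theorem, $\bar\varphi(G_\Theta)$ is conjugate to the subgroup of a component of $\Lambda'$. Then $\Theta=\Lambda$ by $(\ddagger)$.

In case (c), either $\Theta=V$ or $\Theta=\{v\}$. In the second event $\mathrm{lk}(v)\subseteq\mathrm{lk}(w)$ for all $w\in\Lambda$, so $\Lambda=\{v\}$.

*Step 2: if $\Lambda$ is connected, then $\Lambda=\{v\}$.*

Suppose not. Then $\Lambda=W$ is a connected module with at least two vertices. It is not a clique, since stars are distinct.

The graph $\Lambda'$ is also connected with at least two vertices. In case (a), this is because $G_\Lambda$ is freely indecomposable and not graphically irreducible. In cases (b) and (c), we have $\Lambda=\Lambda'=V$.

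Suppose $\Lambda$ is not a join, and let $\Theta$ be a maximal join in $\Lambda$. By (G3) and (G4), in both $G_\Lambda$ and $G_{\Lambda'}$ the maximal directly decomposable subgroups are exactly the conjugates of the subgroups of maximal joins. So $\bar\varphi(G_\Theta)$ is parabolic, contradicting $(\ddagger)$.

Suppose $\Lambda$ is a join, so that we are in case (a). Choose a join factor $\Lambda_1$ that has at least two vertices and is not a join, and put $\Theta=\Lambda\setminus\Lambda_1$. Write $G_{\Lambda'}=A_1\times\dots\times A_k$ according to the finest join decomposition of $\Lambda'$. Apply Lemma 5.1 with $H=\bar\varphi(G_{\Lambda_1})$ and $H'=\bar\varphi(G_\Theta)$.

The resulting $A_i$ is not graphically irreducible, so it is not a vertex group. By (G4) it is directly indecomposable, so $A_i\cap H'=1$. Then $H'=\prod_{j\ne i}A_j$ is parabolic, again contradicting $(\ddagger)$.

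*Step 3: conclusion.*

By Steps 1 and 2, $v$ is isolated in $\Lambda$ and $\Lambda\subseteq D(v)$. To get $C\subseteq D(v)$, it suffices to show that $C$ is a clique.

Let $C_0$ be the set of vertices of $C$ adjacent to all other vertices of $C$. For $c\in C_0$, induction gives $E(c)\subseteq C\cap D(c)\subseteq C_0$. As before, $\varphi(G_{C_0})=G_{C_0'}$ for some $C_0'$.

Since $Z(G_C)\le G_{C_0}$, the group $G_{\Lambda\cup C_0}$ is generated by $G_{C_0}$ and the centraliser of $G_C$ in $G_\Sigma$. Its image under $\varphi$ is therefore $G_{\Lambda'\cup C_0'}$. So $\Lambda\cup C_0$ is good, and $C=C_0$. ∎

The group $\mathrm{Aut}(G)$ permutes the finitely many good sets: define $\varphi_*P$ by requiring $\varphi(G_P)$ to be conjugate to $G_{\varphi_*P}$. The stabiliser $A$ of all the sets $E(v)$ has finite index. It is triangular by Lemma 5.2, so $A\le\mathrm{Aut}^0(G)$ by Proposition 4.1. This proves the first assertion of Proposition 5.

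Now suppose there are no folds. Then $D(v)=\{w:\mathrm{st}(v)\subseteq\mathrm{st}(w)\}$ for all $v$. So the $E(v)$ are distinct cliques, and $E(v)\cup\mathrm{lk}(E(v))=\mathrm{st}(v)$.

The map $\varphi_*$ preserves inclusions and commutes with $P\mapsto P\cup\mathrm{lk}(P)$. If a good set $P$ is a union of good sets $P_i$, then $G_{\varphi_*P}$ is generated by conjugates of the $G_{\varphi_*P_i}$, so $\varphi_*P=\bigcup\varphi_*P_i$. The $E(v)$ are exactly the good sets that are not unions of proper good subsets. Hence $\varphi_*E(v)=E(\sigma v)$ for some permutation $\sigma$ of $V$.

Since $u\in\mathrm{st}(v)$ if and only if $E(u)\subseteq\mathrm{st}(v)$, the permutation $\sigma$ is a graph automorphism. The quotient of $G_{E(v)}$ by the subgroups of its proper good subsets is $G_v$, so $G_v\cong G_{\sigma v}$. Thus $\sigma\in\mathrm{Sym}$ and $\sigma^{-1}\varphi\in A\le\mathrm{Aut}^0(G)$.

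Finally, $\mathrm{Sym}$ normalises $\mathrm{Aut}^0(G)$. It meets it trivially, because the sets $D(v)$ are distinct. ∎

## 6. Proofs of Theorem 3 and Corollary 4

We use the following standard facts on type $F_n$ [Br; Geo, Chapter 7].

- It passes in both directions between a group and a finite-index subgroup.
- If a normal subgroup is $F_n$, then the group is $F_n$ if and only if the quotient is.
- A finite direct product is $F_n$ if and only if each factor is.
- A group acting cocompactly on a contractible complex with $F_n$ cell stabilisers is $F_n$.

We also use relative outer space ([GL]; see [DW, DSW] for this formulation). For finitely generated $H_i$, the Fouxe-Rabinovitch group of $H_1*\dots*H_r*F$ acts cocompactly on a contractible simplicial complex. Each simplex stabiliser has a finite-index subgroup of the form $\prod_iH_i^{d_i}/Z(H_i)$, with the centre embedded diagonally.

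*Proof of Theorem 3(i).* Every $G_B$ is $F_n$. This follows by induction from the splitting of $G_B$ as an amalgam of $G_{B\setminus\{v\}}$ and $G_v\times G_{B\cap\mathrm{lk}(v)}$ over $G_{B\cap\mathrm{lk}(v)}$.

The groups $Z(G_B)$ and $\mathrm{Hom}(G_v,Z(G_w))$ are finitely generated abelian. So each $G_B^d/Z(G_B)$ is $F_n$, and hence so is every quotient in Theorem 2. Thus $\mathrm{Inn}(G)$ and $\mathcal N$ are $F_n$. The equivalences now follow from the exact sequence in Theorem 2 and from Proposition 5. ∎

*Proof of Theorem 3(ii).* The Tits alternative is stable under extensions and finite-index overgroups (see [Ho]), and under graph products [AM]. It passes to quotients by central subgroups, since a non-abelian free subgroup meets the centre trivially.

By [Ho, Section 6], the Fouxe-Rabinovitch group of a countable free product $H_1*\dots*H_r*F$ satisfies the Tits alternative if all the $H_i$ do. Now apply Theorem 2 and Proposition 5. ∎

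*Proof of Corollary 4.* If a virtually polycyclic group is a graph product over a non-complete graph, then its vertex groups have infinite index, hence smaller Hirsch length. So after finitely many refinements, all vertex groups of $G$ are graphically irreducible.

By Lemma 5.1 and (G4), a finite direct product of graphically irreducible groups is graphically irreducible. Merging vertices with equal stars therefore gives a decomposition of type (a), with virtually polycyclic vertex groups.

These vertex groups are $F_\infty$ and have finitely generated centres. Their outer automorphism groups are arithmetic [BG], hence $F_\infty$ by the theorem of Borel and Serre. Apply Theorem 3(i). ∎

## 7. Proof of Theorem 1

### 7.1. The relations hold

In (R1), $m$ fixes $G_z$, $m'$ fixes $G_y$, and the conjugating elements commute. So the two automorphisms commute.

In (R2), $m'$ fixes $G_y$ pointwise. Let $g\in G_x$, $a=m(x)$ and $b=m'(x)$. Either $b=1$ or $m(z)=a$. In both cases the two compositions send $g$ to $a^{-1}b^{-1}gba$.

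Let $\Pi$ be the group defined by the presentation. We must show that the surjection $\Pi\to\mathrm{PC}(G)$ is injective.

### 7.2. Sectors

Let $X$ be the Cayley graph of $G$ with respect to $\bigcup_v G_v\setminus\{1\}$. An edge from $g$ to $gs$, with $s\in G_v$, has label $v$.

Let $p_y(g)\in G_y$ be the $G_y$-syllable with which some reduced word for $g$ begins, or $1$ if there is none. The normal form theorem gives the following (see [GM19, Section 2]).

- We have $p_y(ag)=a\,p_y(g)$ for $a\in G_y$, and $p_y(lg)=p_y(g)$ for $l\in G_{\mathrm{lk}(y)}$.
- If $s$ is a syllable and $p_y(gs)\ne p_y(g)$, then $s\in G_y$ and $g\in G_{\mathrm{st}(y)}$.

Let $\varphi\in\mathrm{PC}(G)$, and write $\varphi(G_y)=g_yG_yg_y^{-1}$. Put $N_y=N_y(\varphi)=g_yG_{\mathrm{st}(y)}$. Call the sets $g_y\,p_y^{-1}(a)$, for $a\in G_y$, the *$y$-sectors*. By (G1), both $N_y$ and this partition of $G$ depend only on the subgroup $\varphi(G_y)$.

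The group $\varphi(G_y)$ permutes the $y$-sectors simply transitively. An edge joining different $y$-sectors has label $y$, and its endpoints lie in $N_y$ and in a single $\varphi(G_y)$-orbit.

Let $T_y$ be the $y$-sector containing $1$. Define $q_y\colon G\to T_y$ by $q_y(\varphi(a)t)=t$, for $a\in G_y$ and $t\in T_y$. This map sends edges within a sector to edges, and collapses edges between different sectors.

The set $N_x$ is connected by edges with labels in $\mathrm{st}(x)$. So for $x\notin\mathrm{st}(y)$ it lies in a single $y$-sector. If $x$ and $x'$ are adjacent, then $\varphi(G_{x'})\le g_xG_{\mathrm{st}(x)}g_x^{-1}$, so $N_x\cap N_{x'}\ne\emptyset$ by (G3). Hence there is a unique $\mu_y(\varphi)\in M_y$ such that
$$N_x\subseteq\varphi\big(\mu_y(\varphi)(x)\big)\,T_y\qquad\text{for all }x\notin\mathrm{st}(y).$$

For $m\in M_y$, the automorphisms $\varphi m$ and $\varphi$ agree on $G_y$, and
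$$N_x(\varphi m)=\varphi(m(x))^{-1}N_x(\varphi),\qquad\mu_y(\varphi m)=m^{-1}\mu_y(\varphi).\tag{3}$$

Let $d_x(\varphi)$ be the distance in $X$ from $1$ to $N_x(\varphi)$, and put $\|\varphi\|=\sum_xd_x(\varphi)$.

**Lemma 7.1.** *Let $m=\mu_y(\varphi)$. If $m(x)\ne1$, then $d_x(\varphi m)<d_x(\varphi)$ and $d_y(\varphi)<d_x(\varphi)$. In particular, $\|\varphi m\|<\|\varphi\|$ if $m\ne1$.*

*Proof.* A shortest path from $1$ to $N_x$ contains an edge between different $y$-sectors. So it meets $N_y$ before its end. Its image under $q_y$ is a strictly shorter path from $1$ to $N_x(\varphi m)$. When $m(x)=1$, the set $N_x$ is unchanged. ∎

**Lemma 7.2.** *Let $y\ne z$, and suppose that $m=\mu_y(\varphi)$ and $m'=\mu_z(\varphi)$ are both non-trivial. Then $mm'=m'm$ in $\Pi$, and $\|\varphi mm'\|<\|\varphi\|$.*

*Proof.* Suppose first that $y$ and $z$ are adjacent. Then (R1) applies. We may take $g_y=g_z\in N_y\cap N_z$, which shows that $\varphi(G_y)$ preserves every $z$-sector. By (3), $\mu_z(\varphi m)=m'$. Now apply Lemma 7.1 twice.

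Suppose that $y$ and $z$ are not adjacent. By symmetry, assume $d_y(\varphi)\le d_z(\varphi)$. Lemma 7.1 gives $m'(y)=1$, that is, $N_y\subseteq T_z$. Put $a=m(z)$.

Let $x$ satisfy $b:=m'(x)\ne1$. Then $x$ and $y$ lie in different components of $V\setminus\mathrm{st}(z)$, so $x\notin\mathrm{st}(y)$. Follow a path from $N_x$ to $1$, stopping just before it first leaves $\varphi(b)T_z$. This subpath ends in $N_z$ and avoids $N_y$, so it stays in one $y$-sector. Hence $m(x)=a$. Thus (R2) applies, and $mm'=m'm$ in $\Pi$.

For such $x$, §7.1 gives $N_x(\varphi mm')=\varphi(a)^{-1}\varphi(b)^{-1}N_x$. Take a shortest path from $1$ to $N_x$. Split it as $\gamma_1\gamma_2$ at the vertex $o\in T_z\cap N_z$ from which it first leaves $T_z$.

Since $N_z\subseteq\varphi(a)T_y$, the path $q_y(\gamma_1)$ joins $1$ to $\varphi(a)^{-1}o$. It is no longer than $\gamma_1$. The path $\varphi(a)^{-1}q_z(\gamma_2)$ joins $\varphi(a)^{-1}o$ to $N_x(\varphi mm')$, and it is strictly shorter than $\gamma_2$. So $d_x(\varphi mm')<d_x(\varphi)$.

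At least one such $x$ exists. For every other $x$ we have $d_x(\varphi mm')=d_x(\varphi m)\le d_x(\varphi)$. ∎

### 7.3. Proof of (i)

For $\xi\in\Pi$, define $\|\xi\|$ and $\mu_y(\xi)$ using the image of $\xi$ in $\mathrm{PC}(G)$. A *reduction* replaces $\xi$ by $\xi\mu_y(\xi)$, where $\mu_y(\xi)\ne1$. Reductions decrease the norm. By (3), the element $\xi\mu_y(\xi)$ depends only on the coset $\xi M_y$.

We claim that all maximal sequences of reductions starting at $\xi$ end at the same element $\nu(\xi)$. Assume this for elements of norm less than $n$. Then two such elements in the same coset of some $M_y$ have the same value of $\nu$.

Let $\|\xi\|=n$, and let $\xi m$ and $\xi m'$ be two different reductions of $\xi$, with $m\in M_y$ and $m'\in M_z$. By Lemma 7.2, the element $\xi mm'=\xi m'm$ has norm less than $n$. It shares an $M_z$-coset with $\xi m$ and an $M_y$-coset with $\xi m'$. Therefore $\nu(\xi m)=\nu(\xi m')$, which proves the claim.

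The function $\nu$ is now constant on all cosets of all the $M_y$. These subgroups generate $\Pi$, so $\nu$ is constant, with value $\nu(1)=1$. If $\xi$ maps to the identity automorphism, then $\|\xi\|=0$, so $\xi=\nu(\xi)=1$. ∎

### 7.4. Proof of (ii)

Let $L'$ be the group generated by the factor automorphisms and twists. Composing a triangular map with one of these generators gives a triangular map, so $L'\subseteq L$.

Conversely, given data $(f_{vw})$, let $\lambda_v$ be given by the triangular formula on $G_v$ and by the identity on the other vertex groups. It is a product of twists and a factor automorphism. Composing the $\lambda_v$, with vertices of larger star applied first, gives the prescribed map. So $L'=L$.

Let $a\in G_y$. Let $\alpha$ be a factor automorphism, and let $\tau$ be the twist defined by $f\colon G_v\to Z(G_w)$. Evaluating on vertex groups gives
$$\alpha\pi_K^a\alpha^{-1}=\pi_K^{\alpha(a)},\qquad
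\tau\pi_K^a\tau^{-1}=\begin{cases}\pi_K^a&\text{if }y\ne v,\\ \pi_K^a\,\pi_{K\setminus\mathrm{st}(w)}^{f(a)}&\text{if }y=v.\end{cases}\tag{4}$$
For $y\ne v$, this uses that $w\in K$ implies $v\in K$, and that $v\in K$ implies $w\in K\cup\mathrm{lk}(y)$. For $y=v$, the set $K\setminus\mathrm{st}(w)$ is a union of components of $V\setminus\mathrm{st}(w)$, because $\mathrm{st}(v)\subseteq\mathrm{st}(w)$.

Thus $L$ normalises $\mathrm{PC}(G)$. Every $\varphi\in\mathrm{PC}(G)$ satisfies $r_w\circ\varphi=r_w$ for all $w$, and the identity is the only element of $L$ with this property. So $\mathrm{PC}(G)\cap L=1$.

For $a\in G_y$, the map $\mathrm{ad}(a)$ is the product of a factor automorphism and a partial conjugation. As there are no folds, Proposition 4.1 gives $\mathrm{Aut}^0(G)=\mathrm{PC}(G)\rtimes L$. The group $\mathrm{Sym}$ normalises both factors, and Proposition 5 completes the proof. ∎
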